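\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Condition}{Condition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cb}{C^\infty_{\mathrm{b}}}
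\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{D}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Super-adiabatic projections]{A Short Construction of Super-Adiabatic Projections for the Connection Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Laplace-type operator with Dirichlet conditions in the adiabatic limit of a fibre bundle with compact fibres. Haag and Lampart proved that every gapped eigenband gives rise to a projection which commutes with this operator, at bounded energies, up to any prescribed power of the adiabatic parameter. We give a shorter, self-contained proof of their theorem in its full generality. It consists of a one-line iteration in which only the commutator has to be controlled, followed by a sharp energy cut-off and one absorption estimate.
\end{abstract}

\maketitle

\section{Introduction}

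In the adiabatic limit, the base of a Riemannian fibre bundle is stretched by a factor $\eps^{-1}$ while the fibres keep their size. A Laplace-type operator on the total space then has a fast part, acting in the fibres, and a slow part along the base. Each isolated eigenvalue of the fast part should single out an almost-invariant subspace, on which the operator reduces to an effective operator over the base.

This limit occurs in geometry, for instance in the work of Mazzeo and Melrose on the Hodge Laplacian~\cite{MM}, and in the theory of quantum waveguides~\cite{HLT}. The construction of almost-invariant subspaces to all orders was developed by Nenciu~\cite{Ne}, Nenciu and Sordoni~\cite{NS}, and Panati, Spohn and Teufel~\cite{PST}, among others. Wachsmuth and Teufel~\cite{WT} brought these methods to systems confined to a submanifold. For fibre bundles with boundary, the scalar case is due to Lampart and Teufel~\cite{LT} and the case of vector bundles to Haag and Lampart~\cite{HL}. Our aim is a simpler proof of the main theorem of~\cite{HL}.

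We first fix the setting. Let $\pi\colon(M,g)\to(B,g_B)$ be a fibre bundle and a Riemannian submersion, with a compact fibre $F$ that may have a boundary. Write $g=\pi^*g_B+g_\sV$ and put $g_\eps=\eps^{-2}\pi^*g_B+g_\sV$. Let $\cE\to M$ be a Hermitian vector bundle with a metric connection $\nabla$, and let $\cH=L^2(\cE,\vol_g)$. If $\nabla_\sH$ and $\nabla_\sV$ are the horizontal and vertical parts of $\nabla$, the connection Laplacian of $g_\eps$ is
\[
 \Delta_{g_\eps}=\eps^2\Delta_\sH+\Delta_\sV,\qquad
 \Delta_\sH=-\nabla_\sH^*\nabla_\sH,\qquad \Delta_\sV=-\nabla_\sV^*\nabla_\sV .
\]
We study, with Dirichlet conditions,
\[
 H=-\eps^2\Delta_\sH+\eps H_1+H^\cF,\qquad H^\cF=-\Delta_\sV+V,
\]
where $V$ is a Hermitian endomorphism field and $H_1$ is a perturbation. The operator $H^\cF$ acts separately in each fibre $\pi^{-1}(x)$, where its Dirichlet realisation $H^\cF(x)$ has discrete spectrum. Let $\lambda\colon B\to\RR$ be an eigenband, that is, a continuous choice of eigenvalue of $H^\cF(x)$. The projections $P_0(x)$ onto the corresponding eigenspaces form an orthogonal projection $P_0$ in $\cH$.

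\begin{Condition}\label{cond:gap}
There are bounded continuous functions $f_\pm$ on $B$ and a number $\delta>0$ such that, for every $x$, the spectrum of $H^\cF(x)$ meets $[f_-(x),f_+(x)]$ exactly in $\lambda(x)$ and has distance at least $\delta$ from both endpoints.
\end{Condition}

The proofs in~\cite{LT,HL} have three parts: a calculus of differential operators with operator-valued coefficients, a recursion, and the passage to a true projection. We keep this plan and simplify each part.

The usual recursion controls two errors, the commutator with $H$ and the failure to be idempotent, and one checks block by block that they can be corrected together; see~\cite[Lem.~3.10]{HL} or the recent account~\cite{BFRV}. For bounded lattice Hamiltonians, Cornean, Peluso and Thorn~\cite{CPT} instead restore an exact projection by a Riesz integral after every step. That is the closest scheme to ours, but here the approximants are unbounded. We iterate
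\[
 A\longmapsto 3A^2-2A^3+P_0[H,A]R-R[H,A]P_0,\qquad R=(H^\cF-\lambda+P_0)^{-1}.
\]
The last two terms are the standard off-diagonal correction. The cubic is McWeeny's purification polynomial~\cite{McW}, familiar also from the lifting of idempotents. We use it for a different purpose: by the Leibniz rule it removes the diagonal part of $[H,A]$. As a result, \emph{idempotency never has to be estimated}.

For the passage to a projection we take, following Nenciu~\cite{Ne}, the Riesz projection of a bounded operator close to $P_0$. As in~\cite{WT,LT,HL}, this operator is obtained by cutting off high energies. The argument of~\cite{LT}, to which~\cite{HL} refers, uses specially chosen smooth cut-offs and commutator estimates for their functional calculus. We use spectral projections of $H$, for which an elementary inequality of Davis--Kahan type~\cite{DK} lets us absorb the high-energy error in a single step.

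Finally, the radial gauge (cf.~\cite{Ei}) replaces the patching of trivialisations in~\cite[Prop.~2.8]{HL}, and the calculus needs no count of derivatives.

\subsection{Main Result}

Besides the gap we assume bounded geometry (Condition~\ref{cond:geom}) and regularity of $H_1$ (Condition~\ref{cond:H1}). The first of these is the hypothesis of~\cite{HL}, and the second follows from the hypothesis made there (Remark~\ref{rem:H1}). For small $\eps$, the operator $H$ is then self-adjoint on $\dom(H)=W^2_\eps(\cE)\cap W^1_{0,\eps}(\cE)$, which carries the graph norm.

\begin{Theorem}[{\cite[Thm.~1.1]{HL}}]\label{thm:main}
Assume Conditions~\ref{cond:gap}--\ref{cond:H1} and fix $N\in\NN$ and $\Lambda>0$. For all sufficiently small $\eps$ there is an orthogonal projection $P_\eps$ in $\cH$, bounded also on $\dom(H)$, with
\[
 \norm{P_\eps-P_0}_{\cL(\cH)}+\norm{P_\eps-P_0}_{\cL(\dom(H))}=\cO(\eps)
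\]
and
\[
 \norm{[H,P_\eps]\varrho(H)}_{\cL(\cH)}=\cO(\eps^{N+1}),
\]
uniformly in the Borel functions $\varrho\colon\RR\to[0,1]$ supported in $(-\infty,\Lambda]$.
\end{Theorem}

For the consequences concerning effective operators we refer to~\cite{LT,HL}. No result of those papers enters our proof. Apart from basic operator theory, it uses only normal coordinates on $B$ and the local elliptic estimate, both recalled in Section~\ref{sect:bg}. The construction itself is in Section~\ref{sect:super}.

Adding a constant to $V$ only shifts $\lambda$, $f_\pm$ and $\Lambda$, so we assume from now on that $V\geq2$ and $\Lambda\geq 1$. Throughout, $\eps$ lies below a threshold that may depend on $N$, $\Lambda$ and the Sobolev orders in question.

\section{Bounded geometry}\label{sect:bg}

\begin{Condition}\label{cond:geom}
We assume the following.
\begin{enumerate}
\item $B$ is complete and connected, its injectivity radius $r_{\mathrm{inj}}$ is positive, and its curvature is bounded with all covariant derivatives.
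\item For some metric $g_F$ on $F$ and every $r<r_{\mathrm{inj}}$, each ball $U\subset B$ of radius $r$ admits a trivialisation $\Phi\colon(\pi^{-1}(U),g)\to(U\times F,g_B\times g_F)$ such that the differentials of $\Phi$ and $\Phi^{-1}$ are bounded with all covariant derivatives, uniformly in $U$.
\item The curvature $\cR$ of $\nabla$ and the potential $V$ are bounded with all covariant derivatives.
\end{enumerate}
\end{Condition}

For small $r>0$, item (1) provides a family of balls $U_\nu$ of radius $r$ with bounded multiplicity, such that the concentric balls of radius $r/2$ cover $B$. In normal coordinates $x$ on $U_\nu$, the coefficients $g_{ij}$ of $g_B$ and $g^{ij}$ of its inverse are bounded with all derivatives, uniformly in $\nu$ (see~\cite{Ei} and~\cite[App.~1]{Sh}). We write $\Cb$ for this property: each derivative is bounded uniformly in the point, in $\nu$ and, where it occurs, in $\eps$.

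Identify $\pi^{-1}(U_\nu)$ with $U_\nu\times F$ by $\Phi$, and let $\cF_\nu$ be the restriction of $\cE$ to $\{0\}\times F$. Parallel transport along the rays $t\mapsto(tx,y)$ identifies $\cE$ over $U_\nu\times F$ with $U_\nu\times\cF_\nu$. We call this a \emph{chart}. On $F$ we use a fixed finite atlas of balls and half-balls, and in each of these a unitary frame of $\cF_\nu$ that is parallel along the rays from the centre.

\begin{Lemma}\label{lem:coeff}
In these coordinates and frames, $g$, $g^{-1}$, $V$ and the connection form of $\nabla$ are of class $\Cb$.
\end{Lemma}

\begin{proof}
For $g$ and $g^{-1}$ this is item (2). Write $\nabla=\nabla^0+a$, where $\nabla^0$ is pulled back from $\cF_\nu$. The form $a$ vanishes on the radial field $(x,0)$ and on vectors tangent to $\{0\}\times F$. Contracting the structure equation with the radial field and integrating along rays therefore gives
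\[
 a_{(x,y)}(v,w)=\int_0^1\cR_{(tx,y)}\big((x,0),(tv,w)\big)\,\dd t .
\]
The connection form of $\cF_\nu$ is given by the analogous radial integral in $y$. Coordinate derivatives of $\cR$ of order $k$ are controlled by its covariant derivatives and by derivatives of the connection form of order less than $k$. So these integrals bound all derivatives of the connection form, by induction on $k$. The claim for $V$ follows.
\end{proof}

In a chart, a section $\psi$ becomes a function $\psi_\nu$ on $U_\nu$ with values in a fixed space of sections over $F$. Suppressing $\nu$, we put
\[
 \fh=L^2(\cF_\nu),\qquad \fd=W^2(\cF_\nu)\cap W^1_0(\cF_\nu),\qquad D_i=\eps\,\partial/\partial x^i .
\]
Lemma~\ref{lem:coeff} gives $H^\cF\in\Cb(U_\nu,\cL(\fd,\fh))$. The covariant derivative along the horizontal lift of $\partial/\partial x^i$ is $\partial/\partial x^i$ plus a first-order operator in $y$. Hence, summing over repeated indices,
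\begin{equation}\label{eq:hor}
 -\eps^2\Delta_\sH=-g^{ij}(x)D_iD_j+\eps H_2,\qquad H_2=b^iD_i+\eps b,
\end{equation}
where $b^i$ and $b$ are differential operators in $y$, of orders at most one and two, with $\Cb$ coefficients.

The Sobolev space $W^p_\eps(\cE)$ has squared norm $\sum_{j\leq p}\int_M|\nabla^j\psi|^2\vol_g$, with lengths and covariant derivatives taken for $g_\eps$. The subspace of $W^1_\eps(\cE)$ with zero boundary values is $W^1_{0,\eps}(\cE)$. In the stretched coordinates $(x/\eps,y)$, the metric $g_\eps$, its inverse and the connection form are again of class $\Cb$. Thus, uniformly in $\eps$,
\begin{equation}\label{eq:norm}
 \norm{\psi}^2_{W^p_\eps(\cE)}\asymp\sum_\nu\sum_{|\alpha|\leq p}\norm{D^\alpha\psi_\nu}^2_{L^2(U_\nu,W^{p-|\alpha|}(\cF_\nu))},
\end{equation}
and the same holds with the balls of radius $r/2$ in place of $U_\nu$.

We recall the local elliptic estimate~\cite[Sect.~6.3]{Ev}. Let $L$ be a uniformly elliptic second-order operator with real principal part and $\Cb$ coefficients on a ball or half-ball $\Omega$. If $u\in W^1(\Omega)$ vanishes on the flat part of the boundary and $Lu\in W^p(\Omega)$, then on a smaller concentric $\Omega'$
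\begin{equation}\label{eq:local}
 \norm{u}_{W^{p+2}(\Omega')}\leq c\big(\norm{Lu}_{W^p(\Omega)}+\norm{u}_{W^1(\Omega)}\big).
\end{equation}
The constant depends only on $p$, the domains and the bounds on $L$. Applied componentwise and by induction on $p$, this covers systems with scalar principal part.

\begin{Lemma}\label{lem:elliptic}
For each $p\geq0$, the operator $H_0=-\Delta_{g_\eps}+V$ is an isomorphism from $W^{p+2}_\eps(\cE)\cap W^1_{0,\eps}(\cE)$ onto $W^p_\eps(\cE)$, and $H_0$ and $H_0^{-1}$ are bounded uniformly in $\eps$.
\end{Lemma}

\begin{proof}
Boundedness of $H_0$ is clear from~\eqref{eq:hor} and~\eqref{eq:norm}. Since $V\geq2$, the equation $H_0\psi=f$ has a unique weak solution in $W^1_{0,\eps}(\cE)$, and $\norm{\psi}_{W^1_\eps(\cE)}\leq\norm{f}_\cH$. In the stretched coordinates $H_0$ is uniformly elliptic with $\Cb$ coefficients. Cover the part of each chart over the ball of radius $r/2$ by sets $\Omega'$ of a fixed size in these coordinates, such that the sets $\Omega$ have bounded overlap. Squaring and summing~\eqref{eq:local} gives $\norm{\psi}_{W^{p+2}_\eps(\cE)}\leq c\norm{f}_{W^p_\eps(\cE)}$.
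\end{proof}

\begin{Lemma}\label{lem:band}
The eigenband $\lambda$ is of class $\Cb$. The operators $(H^\cF)^{-1}$, $P_0$ and $R=(H^\cF-\lambda+P_0)^{-1}$ belong to $\Cb(U_\nu,\cL(\fh,\fd))$.
\end{Lemma}

\begin{proof}
The operator $H^\cF(x)\geq2$ is self-adjoint for a scalar product uniformly equivalent to that of $\fh$, and~\eqref{eq:local} gives $\norm{u}_\fd\leq c\norm{H^\cF(x)u}_\fh$. So $(H^\cF(x)-z)^{-1}$ is uniformly bounded in $\cL(\fh,\fd)$ when $z$ stays bounded and away from the spectrum. All its $x$-derivatives are then bounded too, by the rule $\partial(T^{-1})=-T^{-1}(\partial T)T^{-1}$. This applies to $z=0$.

By Condition~\ref{cond:gap}, $\lambda$ is bounded and has distance at least $2\delta$ from the rest of the spectrum. Fix $x_0$ and a unit vector $u$ in the range of $P_0(x_0)$. For $x$ near $x_0$,
\[
 P_0(x)=\frac{\mathrm{i}}{2\pi}\oint_{|z-\lambda(x_0)|=\delta}(H^\cF(x)-z)^{-1}\,\dd z,\qquad
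 \lambda(x)=\frac{\langle u,H^\cF(x)P_0(x)u\rangle_\fh}{\langle u,P_0(x)u\rangle_\fh}.
\]
Differentiating at $x_0$, where the denominator equals one, proves the claims for $P_0$ and $\lambda$. Finally, the spectrum of $H^\cF-\lambda+P_0$ has distance at least $\min(1,2\delta)$ from zero, so the argument of the first paragraph applies to $R$.
\end{proof}

\section{Construction of the almost-invariant subspace}\label{sect:super}

\subsection{The framework}

For $\fa\in\{\fh,\fd\}$, let $W^k_\eps(\fa)$ be the space of $\psi\in\cH$ for which the squared norm $\sum_\nu\sum_{|\alpha|\leq k}\norm{D^\alpha\psi_\nu}^2_{L^2(U_\nu,\fa)}$ is finite. Then $W^0_\eps(\fh)=\cH$. By~\eqref{eq:norm}, the inclusions
\begin{equation}\label{eq:incl}
 W^{k+2}_\eps(\cE)\cap\dom(H)\subset W^k_\eps(\fd),\qquad
 W^2_\eps(\fd)\subset\dom(H)\subset W^2_\eps(\fh)
\end{equation}
are uniformly bounded when $\dom(H)$ is given the norm of $W^2_\eps(\cE)$.

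\begin{Definition}\label{def:regular}
Let $\fa,\fb\in\{\fh,\fd\}$. A family of operators $A\colon W^k_\eps(\fa)\to W^0_\eps(\fb)$, with $k$ independent of $\eps$, is \emph{regular from $\fa$ to $\fb$} if in every chart
\begin{equation}\label{eq:regular}
 (A\psi)_\nu=\sum_{|\alpha|\leq k}A^\nu_\alpha(x,\eps)D^\alpha\psi_\nu,\qquad A^\nu_\alpha\in\Cb(U_\nu,\cL(\fa,\fb)).
\end{equation}
We identify two such families if they agree on $W^m_\eps(\fa)$ for large $m$. The regular operators from $\fh$ to $\fd$ form the class $\cA$, and those from $\fd$ to $\fh$ the class $\cB$.
\end{Definition}

By the Leibniz rule, the operator~\eqref{eq:regular} is uniformly bounded from $W^{k+m}_\eps(\fa)$ to $W^m_\eps(\fb)$ for every $m$, and products of regular operators are regular. As $\fd\subset\fh$, this gives
\begin{equation}\label{eq:products}
 \cA\cA\subset\cA,\qquad \cA\cB\cA\subset\cA,\qquad \cA\cB\subset\cB,\qquad\cB\cA\subset\cB .
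\end{equation}
By Lemma~\ref{lem:band}, $P_0$ and $R$ lie in $\cA$, and $K:=H^\cF-\lambda$ lies in $\cB$.

\begin{Condition}\label{cond:H1}
The perturbation $H_1$ belongs to $\cB$ and is symmetric on $\dom(H)$. For each $p\geq0$ it is uniformly bounded from $W^{p+2}_\eps(\cE)$ to $W^p_\eps(\cE)$.
\end{Condition}

\begin{Remark}\label{rem:H1}
In place of $H_1\in\cB$, Condition~3 of~\cite{HL} requires, among other things, that $H_1A$ be regular from $\fh$ to $\fh$ whenever $A$ is regular from $\fh$ to $\fd$. There, regularity is imposed on smooth sections. It is expressed with covariant derivatives in the $x$-directions, in another trivialisation of $\cE$ whose connection form is of class $\Cb$.

These differences do not matter. The operator $\eps\nabla_{\partial/\partial x^i}-D_i$ is multiplication by a $\Cb$ function. So are the change of trivialisation $u$ and its inverse, since $\dd u=ua-a'u$ for the two connection forms $a,a'$. By Lemma~\ref{lem:band}, which holds for balls with any centre, we may take $A=(H^\cF)^{-1}$. Then $H_1=(H_1A)H^\cF$ has the form~\eqref{eq:regular}, with coefficients in $\cL(\fd,\fh)$, on smooth Dirichlet sections. This formula extends by approximation in each chart, because $H_1$ is continuous on $W^2_\eps(\cE)$. Thus the hypothesis of~\cite{HL} implies Condition~\ref{cond:H1}.
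\end{Remark}

The next lemma contains all that we need to know about $H$.

\begin{Lemma}\label{lem:H}
For small $\eps$ the following statements hold.
\begin{enumerate}
\item $H$ is self-adjoint, $H\geq1$, and $\norm{H\psi}\asymp\norm{\psi}_{W^2_\eps(\cE)}$ on $\dom(H)$. For fixed $m\geq 1$, the operator $H^{-m}$ is uniformly bounded from $\cH$ to $W^{2m-2}_\eps(\fd)$.
\item $H\in\cB$, and $[H-K,A]\in\eps\cB$ for all $A\in\cA$.
\item $P_0$ is uniformly bounded on $\dom(H)$, and $[H,P_0]=\cO(\eps)$ in $\cL(\dom(H),\cH)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $\eps H_1H_0^{-1}=\cO(\eps)$ in $\cL(W^p_\eps(\cE))$. By a Neumann series, Lemma~\ref{lem:elliptic} therefore holds for $H=H_0+\eps H_1$ as well. Apply this for $p=0,2,\dots,2m-2$ and use~\eqref{eq:incl}. Self-adjointness and the lower bound follow from $H_0\geq2$ and the Kato--Rellich theorem.

(2) By~\eqref{eq:hor}, in each chart
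\[
 H-K=L+\eps(H_1+H_2),\qquad L=-g^{ij}D_iD_j+\lambda .
\]
So $H\in\cB$, and $[H_1+H_2,A]$ has the local form required for $\cB$. The coefficients of $L$ are scalar functions of $x$. Hence all terms of $[L,A]$ cancel except those in which some $D_i$ falls on a coefficient, and each of these carries a factor $\eps$.

(3) $P_0$ is uniformly bounded from $W^2_\eps(\fh)$ to $W^2_\eps(\fd)$, and so on $\dom(H)$ by~\eqref{eq:incl}. It commutes with $K$. The commutator $[L,P_0]$ is $\eps$ times a first-order operator in the $D_i$ with bounded coefficients, while $H_1$ and, in each chart, $H_2$ are uniformly bounded from $W^2_\eps$ to $L^2$. Summing over the charts proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first find a differential operator close to $P_0$ that almost commutes with $H$. For a projection $P$ we write $P^\perp=1-P$.

\begin{Lemma}\label{lem:iteration}
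Starting from $A_0=P_0$, define
\[
 C_n=[H,A_n],\qquad A_{n+1}=3A_n^2-2A_n^3+P_0C_nR-RC_nP_0 .
\]
Then $A_n\in P_0+\eps\cA$ and $C_n\in\eps^{n+1}\cB$ for all $n\geq 0$.
\end{Lemma}

\begin{proof}
For $n=0$ we have $C_0=[H-K,P_0]\in\eps\cB$ by Lemma~\ref{lem:H}(2). Suppose the claim holds for $A=A_n$ and $C=C_n$. By~\eqref{eq:products}, $S=P_0CR-RCP_0$ lies in $\eps^{n+1}\cA$, and $A_{n+1}\in P_0+\eps\cA$.

We compute modulo $\eps^{n+2}\cB$. In a product containing $C$ we may replace $A$ by $P_0$, so
\begin{align*}
 [H,3A^2-2A^3]&=3(CA+AC)-2(CA^2+ACA+A^2C)\\
 &\equiv CP_0+P_0C-2P_0CP_0\\
 &=P_0^\perp CP_0+P_0CP_0^\perp .
\end{align*}
We have $KP_0=0$ and $KR=P_0^\perp$ on $\fh$, and $P_0K=0$ and $RK=P_0^\perp$ on $\fd$. Together with Lemma~\ref{lem:H}(2), this gives
\[
 [H,S]\equiv[K,S]=-P_0^\perp CP_0-P_0CP_0^\perp .
\]
Adding the two results yields $C_{n+1}\equiv0$.
\end{proof}

We will use $A_N$ only on states of bounded energy. Give $\dom(H)$ the norm $\norm{H\psi}$ and put
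\[
 E_0=1_{[1,\Lambda]}(H),\qquad E=1_{[1,2\Lambda]}(H).
\]
The following lemma is pure operator theory. Of $H$ and $P_0$ it uses only $H\geq1$ and Lemma~\ref{lem:H}(3).

\begin{Lemma}\label{lem:projection}
Suppose that $J=JE\in\cL(\cH,\dom(H))$ satisfies
\begin{align*}
 J-P_0E&=\cO(\eps)&&\text{in }\cL(\cH,\dom(H)),\\
 \Gamma:=HJ-JHE&=\cO(\eps^{N+1})&&\text{in }\cL(\cH).
\end{align*}
Then there is an orthogonal projection $P_\eps$ with $P_\eps-P_0=\cO(\eps)$ in $\cL(\cH)$ and in $\cL(\dom(H))$, and with $[H,P_\eps]E_0=\cO(\eps^{N+1})$ in $\cL(\cH)$.
\end{Lemma}

\begin{proof}
We extend $J$ to a bounded self-adjoint operator by setting
\[
 Q=P_0+Y+Y^*,\qquad Y=(1-\tfrac12E)(J-P_0E).
\]
Since $Y^*=EY^*$, both $Y$ and $Y^*$ are $\cO(\eps)$ in $\cL(\cH,\dom(H))$. Hence $Q-P_0=\cO(\eps)$ in $\cL(\cH)$ and in $\cL(\dom(H))$, and
\begin{equation}\label{eq:rough}
 [H,Q]=\cO(\eps)\quad\text{in }\cL(\dom(H),\cH).
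\end{equation}
Multiplying out gives $QE=E^\perp J+\frac12\big(EJ+(EJ)^*\big)$, and therefore
\begin{equation}\label{eq:fine}
 [H,Q]E=E^\perp\Gamma+\tfrac12\big(E\Gamma-(E\Gamma)^*\big)=\cO(\eps^{N+1})\quad\text{in }\cL(\cH).
\end{equation}

Let $|z-1|=\frac12$. The operator $(P_0-z)^{-1}=(1-z)^{-1}P_0-z^{-1}P_0^\perp$ is uniformly bounded on $\cH$ and on $\dom(H)$. By a Neumann series, $G=(Q-z)^{-1}$ exists on both spaces and differs from it by $\cO(\eps)$. So the spectral projection
\[
 P_\eps=\frac{\mathrm{i}}{2\pi}\oint_{|z-1|=1/2}G\,\dd z
\]
of $Q$ is orthogonal and differs from $P_0$ by $\cO(\eps)$ in both norms.

It remains to show that the bounded operator $Z=[H,G]E_0$ is $\cO(\eps^{N+1})$, uniformly in $z$. Let $T=E^\perp GE_0$ be the high-energy part of $GE_0$. Then
\[
 HT=E^\perp Z+THE_0 .
\]
Since $\norm{T}\leq(2\Lambda)^{-1}\norm{HT}$ and $\norm{HE_0}\leq\Lambda$, the last term has norm at most $\frac12\norm{HT}$. Thus $\norm{HT}\leq2\norm{Z}$. On the other hand,
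\[
 Z=-G[H,Q]GE_0=-G[H,Q]\,(EGE_0+T).
\]
Using~\eqref{eq:fine} for the first summand and~\eqref{eq:rough} for the second, we obtain
\[
 \norm{Z}\leq c\,\eps^{N+1}+c\,\eps\norm{HT}\leq c\,\eps^{N+1}+2c\,\eps\norm{Z}.
\]
For $4c\eps\leq1$ this gives $\norm{Z}\leq2c\,\eps^{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:H}(1), $E=H^{-m}(H^mE)$ is uniformly bounded from $\cH$ to $W^{2m-2}_\eps(\fd)$ for any fixed $m$. For $m$ large, Lemma~\ref{lem:iteration} shows that $A_N-P_0$ maps this space to $W^2_\eps(\fd)\subset\dom(H)$ with norm $\cO(\eps)$, and that $C_N$ maps it to $\cH$ with norm $\cO(\eps^{N+1})$. So Lemma~\ref{lem:projection} applies to $J=A_NE$, for which $\Gamma=C_NE$. The theorem follows, because $\varrho(H)=E_0\varrho(H)$ and $\norm{\varrho(H)}\leq1$.
\end{proof}

\end{document}
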